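# Counting Crossing-free Spanning Trees: A $37.7^n$ Upper Bound using Visibility Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper bounds on the number of crossing-free spanning trees of a planar point set are usually derived from bounds on the number of triangulations. This is convenient, but it ties a sparse family of graphs to a dense one, and the best bound obtained so far is $O(88.77^n)$. This article works instead with all crossing-free graphs, weighted by their number of edges. For a suitable lifting of the points, the set visible from a given vertex is exactly a percolation cluster on three binary trees. This leads to a differential inequality for the weighted count, which can be solved in closed form. As a result, every set of $n$ points in general position has at most $37.7^n$ crossing-free spanning trees and at most $40.4^n$ crossing-free spanning forests. The proof is self-contained and uses no earlier bound on the number of triangulations. The exact growth rates remain open.

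**Keywords:** Constrained Delaunay triangulation; Crossing-free graph; Hard-core model; Rooted forest; Spanning tree; Tree percolation; Visibility

## 1. Introduction

A crossing-free spanning tree connects a set of points in the plane by straight segments that meet only at their endpoints. Write $\mathrm{st}(n)$ for the largest number of such trees on $n$ points in general position. Define $\mathrm{fo}(n)$ and $\mathrm{tr}(n)$ in the same way for spanning forests and triangulations. Ajtai et al. (1982) showed that all three are at most exponential in $n$, and finding their growth rates is a long-standing problem in combinatorial geometry. Points in convex position have $6.75^n$ trees up to a polynomial factor (Flajolet and Noy, 1999), and the double chain has $\Omega(12.52^n)$ (Huemer and de Mier, 2015).

Upper bounds have proved harder to obtain. The usual argument extends each tree to a triangulation. The base in the bound on $\mathrm{tr}(n)$ has been lowered to $59$ (Santos and Seidel, 2003), $43$ (Sharir and Welzl, 2006), $30$ (Sharir and Sheffer, 2011) and $300/11$ (Gabrielsson, Sheffer and Soberón, 2026). A single triangulation has $O(5.2852^n)$ spanning trees (Buchin and Schulz, 2010). This route loses in two places.

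First, one tree lies in many triangulations. Hoffmann et al. (2013) accounted for part of this overcount, proving $\mathrm{st}(n)=O(4.7022^n\,\mathrm{tr}(n))$ and $\mathrm{fo}(n)=O(5.3514^n\,\mathrm{tr}(n))$. With the latest bound on $\mathrm{tr}(n)$, the second estimate gives $O(145.95^n)$. Ma, Sheffer, Taşkın and Wu (2026) removed the overcount by assigning each tree to its constrained Delaunay triangulation. They obtained $\mathrm{st}(n)=O(88.77^n)$, the best previous bound.

Second, even that argument depends on $\mathrm{tr}(n)$. A triangulation has about $3n$ edges and a tree has $n-1$, so the main input concerns a density far from the one of interest.

A natural alternative is to give each crossing-free graph $G$ the weight $x^{|G|}$ and to choose $x$ so that typical graphs are about as sparse as trees. This is a hard-core model on the segments. For $x=1$, it has been studied by comparing a point set with its one-point deletions (Razen, Snoeyink and Welzl, 2008; Sharir and Sheffer, 2013). The difficulty for small $x$ is that a vertex of a sparse graph may see many other vertices, and Euler's formula no longer limits how many.

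This article shows that the average visibility is controlled by the derivative of the weighted count, and that this is enough. There are four contributions.

1. We prove $\mathrm{st}(n)\le 37.7^n$ and $\mathrm{fo}(n)\le 40.4^n$ for every $n$.
2. We give an explicit bound on the weighted count of crossing-free graphs for all $0<x\le 16/9$.
3. We pass from weighted graphs to rooted forests one vertex at a time, without fixing a triangulation.
4. On the technical side, we lift the points to a cone, which turns visibility from a vertex into independent percolation on a forest.

Several ingredients come from earlier work. Constrained Delaunay triangulations are classical (Lee and Lin, 1986; Chew, 1989). They were used to group crossing-free graphs by Razen and Welzl (2011), Gabrielsson et al. (2026) and Ma et al. (2026). The tree of triangles around a vertex is a version of the flip-tree of Sharir and Welzl (2006) and Sharir and Sheffer (2011). Letting each vertex choose a parent and discarding 2-cycles appears in Buchin and Schulz (2010) and Ma et al. (2026). Relating a hard-core partition function to its logarithmic derivative through local conditioning is in the spirit of Davies et al. (2017).

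## 2. Weighted plane graphs

After fixing notation, we group the graphs by triangulations and sum over each group.

### 2.1 Notation

Let $P$ be a set of $n\ge1$ points, no three collinear. Let $\Delta$ be the vertex set of a triangle containing $P$ in its interior. We choose $\Delta$ and the coordinate axes so that no three points of $P\cup\Delta$ are collinear and no two have the same abscissa.

Fix $S\subseteq P$ and put $m=|S|$. An *edge* is a segment joining two points of $S\cup\Delta$, other than a side of the outer triangle. Two edges *cross* if they are distinct and their relative interiors meet. A *plane graph on $S$* is a set of pairwise non-crossing edges. A *triangulation* is a maximal plane graph; it has $3m$ edges and $2m+1$ triangles. An edge of a triangulation is *flippable* if its two triangles form a convex quadrilateral, and a *flip* replaces it by the other diagonal.

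For $x>0$, put $y=x/(1+x)$ and
$$Z_S(x)=\sum_{G\text{ plane graph on }S}x^{|G|}.$$
We write $\mathbb E_S$ for expectation under the law $x^{|G|}/Z_S(x)$.

For $v\in S$, a point $w\ne v$ is *visible* from $v$ if $vw$ crosses no edge of $G$. Let $k_v(G)$ be the number of visible points. Edges with a common endpoint never cross, so $k_v(G)$ does not depend on the edges at $v$. Logarithms are natural.

### 2.2 Grouping plane graphs by triangulations

A *convex lifting* assigns heights $\varphi$ to the points of $S\cup\Delta$ so that:

- no four lifted points are coplanar;
- whenever a point lies inside the triangle of three others, its lift is strictly below the plane of their lifts.

A small generic perturbation of $\varphi(p)=|p|^2$ is an example.

For a triangulation $T$, let $\varphi_T$ be the piecewise linear interpolation of $\varphi$. An edge of $T$ is *illegal* if $\varphi_T$ is not convex across it. Let $F(T)$ be the set of illegal edges. By the second condition above, illegal edges are flippable. Exactly one of the two diagonals of a convex quadrilateral is illegal, and flipping it lowers $\varphi_T$.

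The following standard fact is proved in Section S1 for completeness.

**Lemma 2.1.** *For every plane graph $G$ there is a unique triangulation $T=T(G)$ with $F(T)\subseteq G\subseteq T$. The function $\varphi_T$ is convex on every open convex subset of the outer triangle that meets no edge of $G$. Moreover, $\varphi_T\le\varphi_{T'}$ for every triangulation $T'\supseteq G$.*

### 2.3 Integrated partition function

Summing over the graphs with $T(G)=T$ gives
$$Z_S(x)=(1+x)^{3m}H_S(y),\qquad H_S(y)=\sum_T y^{|F(T)|}. \tag{1}$$
In particular, $H_S$ does not depend on the lifting. For example, $H_S=1$ when $m\le1$, and $H_S=1+y$ when $m=2$. In general, $H_S(1)$ is the number of triangulations.

The random triangulation $T(G)$ has law proportional to $y^{|F(T)|}$. Given $T(G)=T$, the edges of $T\setminus F(T)$ are present independently, each with probability $y$.

**Lemma 2.2.** *For $m\ge1$,*
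$$\frac1m\sum_{v\in S}\mathbb E_S k_v\le 6+\frac{2(1-y)}{m}\,(\log H_S)'(y).$$

*Proof.* Let $N(G)$ count the edges that cross no edge of $G$, including the edges of $G$ itself. Then $\sum_v k_v\le 2N$. Given all other edges, an uncrossed edge is present with probability $y$, so $\mathbb E_S|G|=y\,\mathbb E_SN$. On the other hand,
$$\mathbb E_S|G|=3my+(1-y)\,\mathbb E_S|F(T(G))|=3my+y(1-y)(\log H_S)'(y).$$
Divide by $y$. ∎

## 3. Problem setup and main results

### 3.1 Percolation on binary trees

A *binary tree* $\tau$ is either empty or a root with two binary subtrees $\tau',\tau''$. Block each node independently with probability $y$. Let $C$ be the number of nodes that are unblocked and have no blocked ancestor. Define
$$R(\tau)=\mathbb E\,(1+x)^C,\qquad \mu(\tau)=\frac{\mathbb E[C(1+x)^C]}{R(\tau)}.$$
The empty tree has $R=1$ and $\mu=0$. Since $(1-y)(1+x)=1$, conditioning on the root gives
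$$R=y+R'R'',\qquad R\mu=R'R''(1+\mu'+\mu''), \tag{2}$$
where primes refer to the two subtrees.

**Definition 3.1.** A pair $(a,\beta)$ with $\beta\ge0$ is *admissible at $y$* if $\log R(\tau)\le a+\beta\mu(\tau)$ for every finite binary tree $\tau$.

### 3.2 Main results

Our main lemma bounds the average effect of deleting one point. It is proved in Section 5.

**Lemma 3.2.** *If $(a,\beta)$ is admissible at $y$ and $m\ge1$, then*
$$\log H_S(y)-\frac1m\sum_{v\in S}\log H_{S\setminus v}(y)\le 3a+\beta\left[3+\frac{2(1-y)}m(\log H_S)'(y)\right].$$

The next two lemmas supply admissible pairs and a boundary condition. Their proofs are in Section S1.

**Lemma 3.3.** *Put $\delta(y)=0.1535+y^2/23$.*

*(i) The pair $(y\delta(y),\,y)$ is admissible at every $y\in(0,0.64]$.*

*(ii) The pair $(0.1295,\,0.6)$ is admissible at $y=0.64$.*

**Lemma 3.4.** *For $0<y\le1$, we have $y(\log H_S)'(y)\le m$.*

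Let $\theta_1=\arccos 0.8$, and define
$$g(\theta)=2.147625+3\int_{\theta_1}^{\theta}\Big(1.1535+\frac{\cos^4s}{23}\Big)ds,$$
$$f(x)=3\log(1+x)+\sqrt x\;g(\operatorname{arccot}\sqrt x). \tag{3}$$

**Theorem 3.5 (General bound for weighted plane graphs).** *For every $S\subseteq P$ and $0<x\le16/9$,*
$$Z_S(x)\le e^{|S|f(x)}.$$

*Proof.* The range of $x$ corresponds to $0<y\le0.64$. Write $y=\cos^2\theta$, so that $\sqrt x=\cot\theta$, and put $h(y)=g(\theta)\cot\theta$. By (1), it suffices to prove $\log H_S(y)\le m\,h(y)$.

We have $2y(1-y)\frac{d}{dy}=-\sin\theta\cos\theta\,\frac{d}{d\theta}$ and $g'(\theta)=3(1+\delta(y))$. Hence
$$h(y)=3y(1+\delta(y))+2y(1-y)h'(y),\qquad h(0.64)=2.8635. \tag{4}$$

We use induction on $m$, the case $m=0$ being trivial. At $y=0.64$, Lemmas 3.2, 3.3(ii) and 3.4 give
$$\log H_S\le(m-1)h+3(0.1295)+0.6\Big(3+\frac98\Big)=mh.$$

Suppose that $\log H_S-mh$ is positive at some $y_0<0.64$. Its maximum on $[y_0,0.64]$ is then positive and is attained at some $y<0.64$. At that point, $(\log H_S)'(y)\le mh'(y)$. Lemmas 3.2 and 3.3(i), the induction hypothesis and (4) give
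$$\log H_S(y)\le(m-1)h(y)+3y\delta(y)+3y+2y(1-y)h'(y)=mh(y).$$
This is a contradiction. ∎

**Remark 1.** A vertex that sees many points can be expensive to delete. By Lemma 2.2, however, large visibility makes $H_S$ increase quickly in $y$. This is impossible at a point where the claimed bound fails by the largest amount.

### 3.3 From plane graphs to rooted forests

A *rooted forest* on $P$ is a crossing-free spanning forest of $P$ with one marked vertex in each component. Let $c(\Phi)$ be the number of components of $\Phi$.

**Theorem 3.6.** *For all $u,\rho>0$,*
$$\sum_{\Phi\text{ rooted forest on }P}\rho^{c(\Phi)}\,e^{u(n-c(\Phi))/2}\le\Big(\frac{e^{u\rho-1}}{u}\Big)^nZ_P(e^{2u}-1).$$

*Proof.* Order the points as $v_1,\dots,v_n$ and put $z=e^u-1$. A *configuration* consists of sets $N_i\subseteq P\setminus\{v_i\}$ such that no two of the segments $v_iw$, $w\in N_i$, cross. A segment may be chosen from both of its ends. Let
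$$B_i=\{v_l:\ l<i,\ v_i\in N_l\}$$
be the set of earlier points that choose $v_i$.

Call a configuration *$j$-reduced* if $|N_i|\le1$ and $N_i\cap B_i=\emptyset$ for all $i\le j$. Let $W_j$ be the sum, over $j$-reduced configurations, of
$$\prod_{i\le j}e^{u|B_i|}\rho^{1-|N_i|}\prod_{i>j}z^{|N_i|}.$$
Since $2z+z^2=e^{2u}-1$, we have $W_0\le Z_P(e^{2u}-1)$.

To compare $W_j$ with $W_{j-1}$, fix every $N_i$ with $i\ne j$. The constraints and factors indexed by $i\neq j$ are the same in both sums and do not involve $N_j$, apart from the non-crossing condition. Let $k$ be the number of $w\in P\setminus\{v_j\}$ for which $v_jw$ crosses no chosen segment. These $k$ points include the $d=|B_j|$ points of $B_j$.

Summing over $N_j$ gives the factor $(1+z)^k=e^{uk}$ in $W_{j-1}$. In $W_j$ it gives
$$e^{ud}(\rho+k-d)\le\frac{e^{u\rho-1}}u\,e^{uk},$$
because $s\le e^{us-1}/u$ for all $s$. Therefore $W_n\le(e^{u\rho-1}/u)^nW_0$.

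A rooted forest $\Phi$ defines an $n$-reduced configuration in which each vertex chooses its parent. Its weight is $\rho^{c(\Phi)}e^{ub}$, where $b$ counts the vertices that precede their parents. Reversing the order replaces $b$ by $n-c(\Phi)-b$. Average the bounds for the two orders and apply the arithmetic–geometric mean inequality. ∎

## 4. Concrete bounds

We now choose the parameters. The function $f$ is elementary, since
$$\int\cos^4s\,ds=\frac{3s+\sin s\cos s\,(3+2\cos^2s)}8.$$
With $\theta_1=0.643501\ldots$ and $u=\frac12\log(1+x)$, the values we need are as follows, rounded to six decimals.

| $x$ | $\theta=\operatorname{arccot}\sqrt x$ | $g(\theta)$ | $f(x)$ | $u$ | $-\log u$ |
|---|---|---|---|---|---|
| $3/20$ | 1.201287 | 4.089537 | 2.003157 | 0.069881 | 2.660962 |
| $1/8$ | 1.230959 | 4.192274 | 1.835542 | 0.058892 | 2.832058 |

### 4.1 Spanning trees

**Theorem 4.1.** *Every set of $n$ points in general position has at most $37.7^n$ crossing-free spanning trees.*

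*Proof.* Take $x=3/20$ and $\rho=1/(un)$ in Theorem 3.6, and keep only the terms with $c(\Phi)=1$. Each tree has $n$ possible roots. By Theorem 3.5, the number of trees is at most
$$u\,e^{1+u/2}\exp\big\{n\,[f(x)-1-u/2-\log u]\big\}.$$
The prefactor is less than $1$. The bracket is less than $3.6292$, while $\log37.7>3.6296$. ∎

### 4.2 Spanning forests

**Theorem 4.2.** *Every set of $n$ points in general position has at most $40.4^n$ crossing-free spanning forests. The same bound holds for rooted forests.*

*Proof.* Take $x=1/8$ and $\rho=e^{u/2}$. Every rooted forest then has weight $e^{un/2}$ in Theorem 3.6. Their number is therefore at most
$$\exp\big\{n\,[f(x)+ue^{u/2}-1-u/2-\log u]\big\}.$$
The bracket is less than $3.69881$, while $\log40.4>3.69882$. ∎

**Remark 2.** Theorem 3.5 alone shows that there are at most $(e^{f(3/20)}/0.15)^n\le49.5^n$ crossing-free graphs with at most $n$ edges. This is already smaller than the previous bound for trees.

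## 5. Proof of the main lemma and useful techniques

This section proves Lemma 3.2. Section 5.1 describes visibility within one group of graphs, and Section 5.2 averages over the groups. Throughout, $v\in S$ is fixed and $S'=S\setminus v$.

### 5.1 Visibility as percolation

Because $H_S$ does not depend on the lifting, we may choose a lifting adapted to $v$. Start from the cone $p\mapsto|p-v|$. By general position and the strict triangle inequality, it has two properties.

- The lift of a point inside a triangle of three others lies strictly below the plane of their lifts.
- If an edge $ab$ crosses an edge $vw$, then the lift of $ab$ passes strictly above the lift of $vw$.

For the second property, note that the lift of $vw$ lies on the cone, while the interior of the lift of $ab$ lies strictly above it.

These are finitely many strict inequalities. A small generic perturbation of the cone is therefore a convex lifting $\varphi$ of $S\cup\Delta$ that keeps both properties. We use its restriction to $S'\cup\Delta$ for graphs on $S'$.

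**Lemma 5.1.** *For every triangulation $T$ on $S'$ there are three binary trees $\tau_1,\tau_2,\tau_3$, whose nodes are distinct edges of $T\setminus F(T)$, with the following property. If $F(T)\subseteq G\subseteq T$ and the edges of $G$ are declared blocked, then*
$$k_v(G)=3+C(\tau_1)+C(\tau_2)+C(\tau_3).$$

*Proof.* Put $F=F(T)$ and regard it as a plane graph on $S$ in which $v$ is isolated. Let $T^*$ be the triangulation on $S$ assigned to $F$ by Lemma 2.1.

*Step 1: the neighbours of $v$ in $T^*$ are exactly the points visible from $v$ in $F$.* Neighbours are visible because $F\subseteq T^*$. Conversely, suppose that $w$ is visible and $vw\notin T^*$. Some edge of $T^*$ then crosses $vw$. Take a triangulation $T'\supseteq F\cup\{vw\}$. At the crossing point, the second property gives $\varphi_{T^*}>\varphi_{T'}$. This contradicts Lemma 2.1.

Let $Q$ be the union of the triangles of $T^*$ at $v$. It is a simple polygon, star-shaped with respect to $v$, and its interior meets no edge of $F$.

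*Step 2: $Q$ is a union of triangles of $T$.* Delete $v$ from $T^*$, triangulate $Q$, and flip illegal chords of $Q$ until none remains. This gives a triangulation $T''\supseteq F$ on $S'$.

An edge outside $Q$ has the same two triangles as in $T^*$, so it is illegal only if it belongs to $F$. Now let $ab\notin F$ be an edge on the boundary of $Q$, and let $abc$ be its new triangle inside $Q$. By Lemma 2.1, $\varphi_{T^*}$ is convex on $abc$. Hence $\varphi_{T''}\ge\varphi_{T^*}$ on $abc$, with equality along $ab$. The surface is thus raised or unchanged on one side of $ab$ and unchanged on the other, so it remains convex across $ab$.

Thus $F(T'')\subseteq F\subseteq T''$. The uniqueness in Lemma 2.1 gives $T''=T$.

*Step 3: the trees.* The triangles of $T$ inside $Q$ form a tree under adjacency. Root this tree at the triangle containing $v$. The chords of $Q$ then form three binary trees, one behind each side of the root triangle. The children of a chord are the other chords of the triangle beyond it. No chord belongs to $F$.

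Assign to each chord the opposite vertex of the triangle beyond it. This is a bijection from the chords to the vertices of $Q$ outside the root triangle. If $w$ is assigned to the chord $e$, then the segment $vw$ stays in $Q$ and crosses exactly $e$ and its ancestors.

Since $G\supseteq F$, only vertices of $Q$ can be visible. The three vertices of the root triangle always are. Any other vertex is visible exactly when its chord and all ancestors of that chord are absent from $G$. ∎

### 5.2 Bounding the ratio of partition functions

*Proof of Lemma 3.2.* A plane graph on $S$ consists of a plane graph $G$ on $S'$ together with an arbitrary set of edges from $v$ to visible points. Hence
$$Z_S(x)=\sum_{G\text{ on }S'}x^{|G|}(1+x)^{k_v(G)}. \tag{5}$$

Let $q$ be the law of $T(G)$ under $\mathbb E_{S'}$. For each $T$, put $r(T)=R(\tau_1)R(\tau_2)R(\tau_3)$, using the trees of Lemma 5.1. Given $T$, the nodes of these trees are blocked independently with probability $y$. Equations (1) and (5) therefore give
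$$H_S/H_{S'}=\mathbb E_q\,r.$$

Now draw a graph under $\mathbb E_S$ and delete $v$. By (5), the triangulation assigned to the remaining graph has law $p(T)=q(T)r(T)/\mathbb E_qr$, and
$$\mathbb E_Sk_v=3+\mathbb E_p\sum_{i=1}^3\mu(\tau_i).$$
Jensen's inequality and admissibility yield
$$\log\frac{H_S}{H_{S'}}=-\log\mathbb E_p\frac1r\le\mathbb E_p\sum_{i=1}^3\log R(\tau_i)\le3a+\beta\,(\mathbb E_Sk_v-3).$$
Neither end of this inequality depends on the lifting. Average over $v\in S$ and apply Lemma 2.2. ∎

## 6. Discussion

We have lowered the base in the upper bound for crossing-free spanning trees from $88.77$ to $37.7$, and obtained $40.4$ for forests. This does not determine either growth rate, and a wide gap to the lower bound of Huemer and de Mier (2015) remains.

There are three natural ways to go further. First, Definition 3.1 allows every binary tree and every mixture of trees, although geometry should restrict which mixtures occur. Second, Lemma 5.1 uses the chords of only one triangulation of the visibility polygon. Any other chord can also block the view, and accounting for this could strengthen Lemma 3.2. Third, Theorem 3.6 treats a constraint at one end of each edge. Matchings and spanning cycles constrain both ends and call for a different comparison.

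## Supplement

### S1. Proofs of the remaining lemmas

**Proof of Lemma 2.1.** Start from any triangulation containing $G$ and flip illegal edges that are not in $G$. Each flip lowers the lifted surface, so the process stops at a triangulation $T$ with $F(T)\subseteq G\subseteq T$.

Let $T$ be any such triangulation, and let $O$ be an open convex subset of the outer triangle that meets no edge of $G$. Along a segment in $O$ that avoids the vertices, $\varphi_T$ has only convex bends. By continuity, $\varphi_T$ is convex on $O$.

Apply this to the interiors of the triangles of any $T'\supseteq G$. Since $\varphi_T$ and $\varphi_{T'}$ agree at all vertices, we get $\varphi_T\le\varphi_{T'}$. Two triangulations with the stated property therefore have the same lifted surface. No four lifted points are coplanar, so this surface determines the triangulation. ∎

The proof of Lemma 3.3 rests on the following nonlinear inequality.

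**Lemma S1.1.** *Let $0<y\le2/3$, $\lambda=1/y+1/2$ and $\varepsilon=y^2/12$. Every finite binary tree satisfies*
$$\mu\ge\lambda\log R-1+\frac{1-\varepsilon}R.$$

*Proof.* We use three elementary facts for $s>0$. The first two are
$$\log(1+s)\le\frac{s(12+12s+s^2)}{6(1+s)(2+s)},\qquad\log(1+s)\le\frac{s(6+s)}{6+4s}. \tag{S1}$$
The former is Simpson's rule for $\int_1^{1+s}dt/t$, which overestimates because the fourth derivative of $1/t$ is positive. The latter follows by comparing derivatives. The third fact is that $(2+s)\log(1+s)/s$ is increasing, since it equals $2\operatorname{artanh}(w)/w$ with $w=s/(2+s)$.

Put $\Lambda=\lambda\log(1+y)$ and $D(r)=\lambda[(r+y)\log(r+y)-r\log r]$. The first bound in (S1) gives
$$D(1)=\Lambda(1+y)\le1+y+\varepsilon. \tag{S2}$$
For $r\ge1$, the third fact and integration give
$$D'(r)\le\Lambda\,\frac{2+y}{2r+y},\qquad D(r)\le\Lambda\Big[1+y+\frac{2+y}2\log\frac{2r+y}{2+y}\Big]. \tag{S3}$$

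*Claim A: $D(r)\le r+y$ for $r\ge1+y$.* Use the second bound in (S1) with $s=2y/(2+y)$. By (S2) and (S3),
$$D(1+y)\le\Lambda\Big[1+2y-\frac{3y^2}{6+7y}\Big]\le1+2y-\frac{3y^2}{6+7y}+2\varepsilon\le1+2y.$$
For $r\ge1+y$, we also have $D'(r)\le(1+\varepsilon)(2+y)/(2+3y)\le1$. This proves the claim.

*Claim B: $D(r)\le y+(1-\varepsilon)(2\sqrt r-1)$ for $r\ge(1+y)^2$.* At $r=(1+y)^2$, the logarithm in (S3) is $\log(1+2y)$. Put $\sigma=y^2(3-y)/(3+4y)$. Then (S1) and (S2) give
$$D((1+y)^2)\le\Lambda(1+3y-\sigma)\le1+3y-\sigma+\varepsilon\,\frac{1+3y}{1+y}.$$
This is at most the required value $1+3y-\varepsilon(1+2y)$, because for $y\le2/3$,
$$\varepsilon\Big[\frac{1+3y}{1+y}+1+2y\Big]\le0.35\,y^2<\frac7{17}\,y^2\le\sigma.$$
The function $\sqrt r/(2r+y)$ is decreasing for $r\ge1$. So for $r\ge(1+y)^2$,
$$\sqrt r\,D'(r)\le\frac{\Lambda(1+y)}{1+2y}\le\frac{1+y+\varepsilon}{1+2y}\le1-\varepsilon,$$
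where the last step uses $2\varepsilon(1+y)\le y$. This proves the claim.

We now use induction on the tree. The empty tree satisfies the lemma. For a nonempty tree, put $r=R'R''$, so that $R=r+y\ge1+y$. We must show
$$R\mu\ge\lambda r\log r+D(r)-(r+y)+1-\varepsilon.$$

- If both subtrees are empty, then $r=R\mu=1$, and the inequality is (S2).
- If exactly one is nonempty, then $r\ge1+y$. By (2) and induction, $R\mu\ge\lambda r\log r+1-\varepsilon$. Claim A completes this case.
- If both are nonempty, then $r\ge(1+y)^2$. By (2) and induction,
$$R\mu\ge\lambda r\log r-r+(1-\varepsilon)(R'+R'')\ge\lambda r\log r-r+2(1-\varepsilon)\sqrt r.$$
Claim B completes this case. ∎

**Proof of Lemma 3.3.** (i) Put $L=\log R$. Apply Lemma S1.1 and maximize over $L$ to get
$$L-y\mu\le y\Big[1-\frac L2-(1-\varepsilon)e^{-L}\Big]\le y\,\frac{1-\log2-\log(1-\varepsilon)}2.$$
Here $(1-\log2)/2<0.1535$. For $y\le0.64$, we also have $-\frac12\log(1-\varepsilon)\le y^2/(24(1-\varepsilon))\le y^2/23$.

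(ii) Let $y=0.64$. Lemma S1.1 gives
$$0.1295+0.6\mu-\log R\ge0.2375\log R+\frac{0.57952}R-0.4705.$$
The right side is increasing for $R\ge2.5$ and exceeds $0.002$ at $R=3.9696$. So only trees with $R<3.9696$ remain.

By (2), a path with $j$ nodes has $R=1+jy$ and $R\mu=j+yj(j-1)/2$. Thus only paths with $j\le4$ remain. The *cherry*, a root with two leaves, has $R=3.3296$. Every other tree containing a node with two children has
$$R\ge\min\{y+3.3296,\ y+(1+y)(1+2y)\}=3.9696.$$
The six remaining trees are checked directly.

| Tree | $R$ | $R\mu$ | Upper bound on $\log R-0.6\mu$ |
|---|---|---|---|
| empty | 1 | 0 | 0 |
| path, $j=1$ | 1.64 | 1 | 0.12885 |
| path, $j=2$ | 2.28 | 2.64 | 0.12944 |
| path, $j=3$ | 2.92 | 4.92 | 0.061 |
| path, $j=4$ | 3.56 | 7.84 | 0 |
| cherry | 3.3296 | 5.9696 | 0.12713 |

All entries in the last column are below $0.1295$. ∎

**Proof of Lemma 3.4.** The quantity $y(\log H_S)'(y)$ is the mean of $|F(T)|$ under the law proportional to $y^{|F(T)|}$. Its derivative in $\log y$ is a variance, so it is nondecreasing. It therefore suffices to treat $y=1$.

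Let $X$ be the set of pairs $(T,e)$ in which $e$ is a flippable edge of $T$. Flipping is an involution on $X$ that exchanges illegal and legal edges. Hence $\sum_T|F(T)|=|X|/2$.

Call the side joining the leftmost and rightmost vertices of a triangle its *long side*. Let $s(T,e)$ be the number of triangles of $T$ whose long side is $e$. Label the vertices of a convex quadrilateral $1,2,3,4$ from left to right. Its diagonals are either $14$ and $23$, with $s$-values $2$ and $0$, or $13$ and $24$, with $s$-values $1$ and $1$. In both cases the values sum to $2$, so
$$|X|=\sum_{(T,e)\in X}s(T,e).$$

Each triangulation has $2m+1$ triangles. At least one of them has a side of the outer triangle as its long side, namely the triangle on the long side of the outer triangle. Thus each $T$ contributes at most $2m$ to the sum, and $\sum_T|F(T)|\le m\,H_S(1)$. ∎
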